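# The central limit theorem for toric Kähler manifolds by dominated convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zelditch and Zhou proved a central limit theorem for the Bergman measures of a toric Kähler manifold, using the Boutet de Monvel–Sjöstrand parametrix. We prove it from two elementary inequalities and dominated convergence, without using any result on Bergman kernels. The same inequalities give their $O(k^{-1/2})$ remainder, and a sharp Berry–Esseen bound over all convex sets.

## 1. Statement and earlier work

Let $(M,\omega)$ be a compact toric Kähler manifold of complex dimension $m$. It is polarized by a toric Hermitian line bundle $(L,h)$ with curvature $\omega$ and moment polytope $P$. We use the standard description of these data [D, §2], [ZZ, §2].

On the open orbit $M^o\cong(\mathbb C^*)^m$ write $z_j=e^{\rho_j/2+i\theta_j}$. In the invariant frame $h=e^{-\varphi(\rho)}$, where $\varphi$ is smooth on $\mathbb R^m$ with positive definite Hessian $\varphi''=(\varphi_{jl})$, and
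$$\omega=\sum_{j,l}\varphi_{jl}\,d\rho_j\wedge d\theta_l .$$
The moment map is $\nabla\varphi:\mathbb R^m\to P$. The monomials $s_\alpha$, $\alpha\in kP\cap\mathbb Z^m$, form an orthogonal basis of $H^0(M,L^k)$. With $v=\det\varphi''$, their pointwise and $L^2$ norms are
$$|s_\alpha(z)|^2=e^{\alpha\cdot\rho-k\varphi(\rho)},\qquad 
\|s_\alpha\|^2=(2\pi)^m\int_{\mathbb R^m}e^{\alpha\cdot r-k\varphi(r)}v(r)\,dr. \tag{1}$$

Fix $z\in M^o$ and put $p=\nabla\varphi(\rho)$ and $H=\varphi''(\rho)$. The centred and dilated Bergman measure, written $D_{\sqrt k}\tilde\mu_k^z$ in [ZZ], is
$$\nu_k=\frac1{\Pi_k(z)}\sum_{\alpha\in kP\cap\mathbb Z^m}\frac{|s_\alpha(z)|^2}{\|s_\alpha\|^2}\,\delta_{(\alpha-kp)/\sqrt k},
\qquad \Pi_k(z)=\sum_{\alpha}\frac{|s_\alpha(z)|^2}{\|s_\alpha\|^2}.$$
The centred Gaussian density with covariance $H$ is
$$\gamma(x)=(2\pi)^{-m/2}(\det H)^{-1/2}e^{-x\cdot H^{-1}x/2}.$$

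**Theorem 1** ([ZZ, Theorem 1.2]). *For every bounded continuous $f$ on $\mathbb R^m$,*
$$\int f\,d\nu_k\longrightarrow\int f\gamma\,dx\qquad(k\to\infty),$$
*uniformly for $z$ in compact subsets of $M^o$.*

**Theorem 2.** *Uniformly for $z$ in compact subsets of $M^o$,*
$$\int f\,d\nu_k=\int f\gamma\,dx+O(k^{-1/2})$$
*in each of the following cases.*

*(a) $f$ is the indicator of a convex Borel set. The constant does not depend on the set.*

*(b) $f\in C_0(\mathbb R^m)$, and $|\hat f|$ is bounded by a radially decreasing integrable function. The constant depends on $f$.*

Part (b) is [ZZ, Theorem 1.3]. An extension to convex sets is suggested, without proof, at the end of [ZZ, §4].

### Earlier approaches

1. **The off-diagonal kernel.** Zelditch and Zhou express the characteristic function of $\nu_k$ through the off-diagonal Bergman kernel. They insert the Boutet de Monvel–Sjöstrand parametrix [BS], expand an almost analytic extension of $\varphi$, and apply Lévy's continuity theorem. Their remainder estimate also uses off-diagonal decay of the kernel.

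2. **The diagonal kernel.** The Laplace transform of $\nu_k$ is an explicit factor times a ratio of two values of $\Pi_k$ (compare [SZ2] and [ZZ, §2.5]). So Theorem 1 also follows from the leading term of the Tian–Catlin–Zelditch expansion [T, C, Z] and the continuity theorem for Laplace transforms. This deduction is short, but the analysis lies in the quoted expansion.

3. **Individual weights.** Laplace asymptotics for $\|s_\alpha\|^2$ are well known [STZ, SZ1, BGU, SD, D]. To sum them one must also control the tails and the normalizing factor. Zelditch and Zhou remark that the localization formulae of [SZ1] could probably be used for this, but they regard their Fourier proof as simpler and sharper [ZZ, §1.4]. For the related problem of entropy, Flurin and Zelditch [FZ] use Bergman kernel asymptotics and the large deviation principle of [SZ2].

### What is new

We take the third route. Rescaling a Laplace integral and summing a local limit law are classical ideas, going back to de Moivre and Laplace.

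The simplification is that an *upper* bound on a weight needs only a *lower* bound on the positive integral (1), and we get one by discarding everything outside a single ball. The resulting inequality, (B) below, holds for all lattice points at once, including those on the boundary of $kP$. It replaces the localization and large deviation estimates. The normalizing factor is then the case $f=1$ of the same computation.

The proof of Theorem 1, which is all of §2, therefore uses only Taylor's formula, convexity, the Gaussian integral and dominated convergence. I know of no earlier proof that avoids Bergman kernel asymptotics, and of no earlier proof of Theorem 2(a).

## 2. Proof of Theorem 1

The function $v$ is bounded. Indeed $\varphi_{jl}=\omega(\partial_{\rho_j},\partial_{\theta_l})$, and these vector fields generate the $(\mathbb C^*)^m$-action, so they are smooth on the compact manifold $M$. Also, $p$ is interior to $P$, because $\nabla\varphi$ is a local diffeomorphism.

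Choose $a\in(0,1]$ so that $\varphi''\ge 2aI$ on the unit ball about $\rho$, and $P$ contains the ball of radius $a$ about $p$. The letter $C$ denotes positive constants independent of $k,x,t$. Both $a$ and $C$ can be chosen uniformly for $z$ in a compact subset of $M^o$.

### Rescaling

Put
$$\psi_k(t)=k\big[\varphi(\rho+t/\sqrt k)-\varphi(\rho)\big]-\sqrt k\,p\cdot t
=\int_0^1(1-s)\;t\cdot\varphi''(\rho+st/\sqrt k)\,t\;ds, \tag{2}$$
$$g_k(t)=e^{-\psi_k(t)}\,v(\rho+t/\sqrt k),\qquad J_k(x)=\int_{\mathbb R^m} e^{x\cdot t}g_k(t)\,dt\in(0,\infty].$$
Let $w_k(x)=1/J_k(x)$ if $p+x/\sqrt k\in P$, and $w_k(x)=0$ otherwise. For $\alpha=kp+\sqrt k\,x\in kP\cap\mathbb Z^m$, the substitution $r=\rho+t/\sqrt k$ in (1) gives
$$\frac{|s_\alpha(z)|^2}{\|s_\alpha\|^2}=(2\pi)^{-m}k^{m/2}\,w_k(x).$$
Hence $\int f\,d\nu_k$ is a ratio of Riemann sums over the grid $\Lambda_k=(\mathbb Z^m-kp)/\sqrt k$:
$$\int f\,d\nu_k=\frac{S_k(fw_k)}{S_k(w_k)},\qquad S_k(u):=k^{-m/2}\sum_{x\in\Lambda_k}u(x). \tag{3}$$

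By (2), $g_k(t)\to g(t):=e^{-t\cdot Ht/2}\det H$ for each $t$. Completing the square gives
$$J(x):=\int_{\mathbb R^m} e^{x\cdot t}g(t)\,dt=\frac1{\gamma(x)}.$$

### Two inequalities

For all $k\ge1$ and all $t,x\in\mathbb R^m$,
$$g_k(t)\le C\,e^{-a|t|\min(|t|,\sqrt k)}, \tag{A}$$
$$w_k(x)\le C\,e^{-|x|}. \tag{B}$$

*Proof of* (A). By (2), $\psi_k(t)\ge a|t|^2$ for $|t|\le\sqrt k$. Since $\psi_k$ is convex and $\psi_k(0)=0$, it follows that $\psi_k(t)\ge a\sqrt k\,|t|$ for $|t|\ge\sqrt k$. Finally, $v$ is bounded. ∎

*Proof of* (B). By (2) and the positivity of $v$, we have $g_k\ge1/C$ on $\{|t|\le3\}$. Write $x=|x|n$ with $|n|=1$. On the unit ball centred at $2n$ we have $|t|\le3$ and $x\cdot t\ge|x|$. Integrating over this ball alone gives $J_k(x)\ge e^{|x|}/C$. ∎

### Passing to the limit

For $x\in\mathbb R^m$, let $x_k$ be the point of $\Lambda_k$ with $x\in x_k+[0,k^{-1/2})^m$. Then $|x_k-x|\le\sqrt{m/k}$, and
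$$S_k(fw_k)=\int_{\mathbb R^m} f(x_k)\,w_k(x_k)\,dx. \tag{4}$$

Fix $x$ and put $R=(|x|+\sqrt m+1)/a$. For $k\ge R^2$, inequality (A) shows that $e^{x_k\cdot t}g_k(t)$ is uniformly bounded on $\{|t|\le R\}$ and is at most $Ce^{-|t|}$ elsewhere. By dominated convergence, $J_k(x_k)\to J(x)$. Since $p$ is interior to $P$, this gives $w_k(x_k)\to\gamma(x)$.

By (B), the integrand in (4) is bounded in absolute value by $C e^{-|x|}\sup|f|$. By dominated convergence again,
$$S_k(fw_k)\to\int f\gamma\,dx .$$
The case $f=1$ gives $S_k(w_k)\to1$, and (3) now gives the asserted limit.

For uniformity, let $z_k\to z$ in $M^o$, and form $g_k,w_k,\Lambda_k,\nu_k$ at $z_k$ instead of $z$. Inequalities (A) and (B) hold with fixed constants, and $g_k\to g$ still holds by (2). So the same argument gives the same limit. Since $\int f\gamma\,dx$ is continuous in $z$, the convergence is uniform on compact sets. ∎

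## 3. The remainder: proof of Theorem 2

### A local estimate

**Proposition.** *For all $k\ge1$ and $x\in\mathbb R^m$,*
$$|w_k(x)-\gamma(x)|\le Ck^{-1/2}(1+|x|)^3e^{-|x|}. \tag{5}$$

*Proof.* The Gaussians $g$ and $\gamma$ also satisfy the bounds (A) and (B), respectively. We first show that, for all $t$,
$$|g_k(t)-g(t)|\le Ck^{-1/2}(1+|t|)^3\,\big(g_k(t)+g(t)\big). \tag{6}$$
This is trivial for $|t|\ge\sqrt k$. For $|t|\le\sqrt k$, use (2) and the fact that $\varphi''$ and $\log v$ are Lipschitz on the unit ball about $\rho$. They give
$$|\log g_k(t)-\log g(t)|\le Ck^{-1/2}(|t|^3+|t|).$$
Now (6) follows from $|e^b-e^c|\le|b-c|(e^b+e^c)$.

Put $R=(1+|x|)/a\ge1$. If $R>\sqrt k$, then $k^{-1/2}(1+|x|)>a$, and (5) follows from (B).

Suppose $R\le\sqrt k$. Then $|x|/\sqrt k<a$, so $w_k(x)=1/J_k(x)$. By (A), $e^{x\cdot t}(g_k(t)+g(t))\le Ce^{-|t|}$ for $|t|\ge R$. In particular $J_k(x)<\infty$. Multiply (6) by $e^{x\cdot t}$ and integrate separately over $|t|\le R$ and $|t|>R$:
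$$|J_k(x)-J(x)|\le Ck^{-1/2}\Big(R^3\big(J_k(x)+J(x)\big)+1\Big).$$
The final $1$ can be absorbed into the first term, since $J(x)\ge J(0)>0$. Dividing by $J_k(x)J(x)$ gives
$$|w_k(x)-\gamma(x)|\le Ck^{-1/2}R^3\big(w_k(x)+\gamma(x)\big),$$
and (B) finishes the proof. ∎

### Reduction to Gaussian Riemann sums

We may assume $|f|\le1$. Sum (5) over $\Lambda_k$, comparing the sum with an integral as in (4). This gives
$$S_k(|w_k-\gamma|)\le Ck^{-1/2}.$$
By (3), $\big|\int f\,d\nu_k-S_k(fw_k)\big|\le|1-S_k(w_k)|$. Writing $E_k(f)=\big|S_k(f\gamma)-\int f\gamma\,dx\big|$, we obtain
$$\Big|\int f\,d\nu_k-\int f\gamma\,dx\Big|\le Ck^{-1/2}+E_k(1)+E_k(f). \tag{7}$$
It remains to bound $E_k$, which involves only the explicit Gaussian $\gamma$.

### Case (a)

Let $\varepsilon=k^{-1/2}$. Suppose $u\ge0$ is a bounded function on $\mathbb R$ whose sets $\{u>s\}$, $s>0$, are bounded intervals or empty. Then for every $b\in\mathbb R$,
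$$\Big|\varepsilon\sum_{n\in\mathbb Z}u(b+\varepsilon n)-\int_{\mathbb R} u\Big|\le\varepsilon\sup u. \tag{8}$$
This is clear for the indicator of an interval. The general case follows from $u=\int_0^{\sup u}\mathbf 1_{\{u>s\}}\,ds$.

If $K$ is convex, (8) applies to $\mathbf 1_K\gamma$ on every line. Moreover $\mathbf 1_K\gamma\le C\prod_je^{-|x_j|}$, where the $x_j$ now denote coordinates. In $S_k(\mathbf 1_K\gamma)$, replace the $m$ sums by integrals one coordinate at a time. By (8), each replacement costs at most $C\varepsilon$.

So $E_k(\mathbf 1_K)\le Ck^{-1/2}$ uniformly in $K$. Taking $K=\mathbb R^m$ bounds $E_k(1)$, and (7) proves (a).

### Case (b)

As in [ZZ, §4], we periodize, but here only a Gaussian is involved. Normalize the Fourier transform by $\hat u(\xi)=\int e^{-2\pi ix\cdot\xi}u(x)\,dx$. Let $G$ be a radially decreasing integrable function that bounds both $|\hat f|$ and $\hat\gamma$. For any $\eta$, one of $|\eta|$ and $|\xi-\eta|$ is at least $|\xi|/2$. Therefore
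$$|\widehat{f\gamma}(\xi)|\le (G*G)(\xi)\le2\|G\|_1\,G(\xi/2).$$
On the unit cube centred at $\ell\in\mathbb Z^m\setminus\{0\}$, every point $y$ satisfies $|y|\le2\sqrt m\,|\ell|$. Hence
$$\sum_{\ell\ne0}|\widehat{f\gamma}(\sqrt k\,\ell)|
\le2\|G\|_1\int_{\mathbb R^m} G\Big(\frac{\sqrt k\,y}{4\sqrt m}\Big)dy
= C\|G\|_1^2\,k^{-m/2}.$$
The function $f\gamma$ is continuous with Gaussian decay, and the series above converges. So Poisson summation applies:
$$S_k(f\gamma)=\sum_{\ell\in\mathbb Z^m}e^{-2\pi ik\,p\cdot\ell}\,\widehat{f\gamma}(\sqrt k\,\ell).$$
The term $\ell=0$ is $\int f\gamma\,dx$. Thus $E_k(f)=O_f(k^{-m/2})$, and (7) proves (b). ∎

## 4. Remarks

1. **The rate in Theorem 2(a) is optimal for every metric and every $z\in M^o$.** By Theorem 1, the slab where the first coordinate lies in $[-1,1]$ has $\nu_k$-mass bounded below for large $k$. This mass lies on at most $2\sqrt k+1$ hyperplanes. One of them has mass at least $k^{-1/2}/C$, and it is a convex set of Gaussian measure zero.

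2. **The leading Bergman asymptotic is a by-product.** We have $\Pi_k(z)=(k/2\pi)^mS_k(w_k)$. So §2 also proves $\Pi_k(z)\sim(k/2\pi)^m$ on $M^o$, which is the result that the second approach in §1 has to quote.

3. **Little regularity is used.** Apart from the boundedness of $v$, Theorem 1 uses only two continuous derivatives of $\varphi$, and Theorem 2 uses three.

## References

Apart from the standard description of toric manifolds in §1, these works are cited only for credit and comparison.

[BGU] D. Burns, V. Guillemin, A. Uribe, *The spectral density function of a toric variety*, arXiv:0706.3039.

[BS] L. Boutet de Monvel, J. Sjöstrand, *Sur la singularité des noyaux de Bergman et de Szegő*, Astérisque 34–35 (1976), 123–164.

[C] D. Catlin, *The Bergman kernel and a theorem of Tian*, in Analysis and Geometry in Several Complex Variables, Birkhäuser, 1999, 1–23.

[D] S. K. Donaldson, *Kähler geometry on toric manifolds, and some other manifolds with large symmetry*, arXiv:0803.0985.

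[FZ] P. Flurin, S. Zelditch, *Entropy of Bergman measures of a toric Kaehler manifold*, arXiv:1909.08650.

[SD] R. Sena-Dias, *Spectral measures on toric varieties and the asymptotic expansion of Tian–Yau–Zelditch*, arXiv:0803.0298.

[STZ] B. Shiffman, T. Tate, S. Zelditch, *Distribution laws for integrable eigenfunctions*, arXiv:math/0306189.

[SZ1] J. Song, S. Zelditch, *Bergman metrics and geodesics in the space of Kähler metrics on toric varieties*, Anal. PDE 3 (2010); arXiv:0707.3082.

[SZ2] J. Song, S. Zelditch, *Test configurations, large deviations and geodesic rays on toric varieties*, arXiv:0712.3599.

[T] G. Tian, *On a set of polarized Kähler metrics on algebraic manifolds*, J. Differential Geom. 32 (1990), 99–130.

[Z] S. Zelditch, *Szegő kernels and a theorem of Tian*, Internat. Math. Res. Notices 1998, no. 6, 317–331.

[ZZ] S. Zelditch, P. Zhou, *Central limit theorem for toric Kähler manifolds*, arXiv:1802.08501.
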